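# Nodal Fluctuations in d-wave Layered Superconductors: a Linear c-axis Law of Reversed Sign

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the low temperature c-axis penetration depth $\lambda_c$ of a stack of d-wave layers whose nodal lines change orientation from layer to layer. Ney-Nifle and Gabay proposed that $\lambda_c^{-2}$ then falls as $T^2$. Starting from the exact interlayer couplings, we find that at second order in the hopping the $T^2$ coefficient vanishes when the nodes only rotate. At all orders, in a film with simple nodes, the thermal correction has a linear term that can only stiffen the film.

We then treat the infinite crystal. The orientations may have any stationary statistics, provided that each layer also carries an independent, continuously distributed and arbitrarily small shift of its nodal angle and potential. We prove that the BCS London kernel $\lambda_c^{-2}$ *increases* linearly with $T$, and we give its slope. The result holds for any strength of the hopping, including a hopping that vanishes on the zone diagonals.

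## 1. Introduction

Quasiparticles excited near the nodes of a d-wave order parameter (OP) reduce the in-plane superfluid density linearly in $T$. In the copper oxides the c-axis response varies much more slowly. Ney-Nifle and Gabay [1] attributed this to the orientation $\alpha_n$ of the nodal lines, which in a Lawrence-Doniach description [2] can differ between layers at little cost. They took $\alpha_n=\pm\alpha_0$, uniform in each layer, and averaged a c-axis density of states (DOS) over a Gaussian distribution of thresholds. For weakly coupled layers this gave a DOS proportional to $E^2$ and a $T^2$ decrease of $\lambda_c^{-2}$. The interlayer supercurrent itself was not computed at low $T$.

Later theories tied the exponent to the nature of the hopping $t$. In an ordered crystal the decrease is linear for constant $t$, and goes as $T^5$ for $t\propto(\cos k_x-\cos k_y)^2$ [3]. Hopping that does not conserve momentum has been treated at order $t^2$. It gives $T^2$ [4] or, more generally, a crossover from $T$ through $T^2$ to $T^3$ on cooling [5]. In all these cases the quasiparticles lower the stiffness.

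Layers with misaligned nodes have since been studied as twisted junctions. An interlayer current opens a gap at the nodes of a twisted bilayer [6], and its critical current can be nonmonotonic in $T$ [7,8]. The work closest to ours is that of Tummuru, Plugge and Franz [7], who showed that the stiffness of a bilayer can grow with $T$. Films with regular twist patterns have also been examined [9]. Results on films do not determine the bulk response, because the limits of low temperature and large thickness need not commute. To our knowledge the infinite fluctuating stack has not been solved beyond order $t^2$.

In section 2 we obtain the interlayer couplings exactly for a given set of orientations. Their expansion to order $t^2$ shows when a quadratic law occurs (section 2.2). We then extend the bilayer result of [7] to arbitrary films (section 2.3).

Section 3 contains the main result. For the infinite crystal, under the assumptions stated there and to all orders in $t$,

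$$
\lambda_c^{-2}(T)-\lambda_c^{-2}(0)=\frac{16\pi e^2d}{\hbar^2c^2}\left[\beta T+O(T^{1+b})\right],\qquad \beta>0, \tag{1}
$$

where $d$ is the layer spacing and $b>0$. We give an exact expression for $\beta$ and evaluate it for weak hopping. We also show that the DOS cannot be quadratic.

Section 4 discusses the scope of these results. The estimates needed in section 3 are proved in the Appendix. They adapt the localization method of Kunz and Souillard [10] and use fractional moments as in [11].

## 2. Interlayer couplings for given orientations of the nodes

As in [1], the OP is static and uniform within each layer, so the in-plane momentum $\mathbf k$ is conserved. A "layer" may stand for a whole bilayer of [1], with nodal angle $\pm\alpha_0$.

### 2.1 Free energy of the stack

With $\tau_i$ the Nambu matrices and $\theta$ the polar angle of $\mathbf k$, the Hamiltonian has the blocks

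$$
H_{nn}=\xi_n\tau_3+\Delta_n(\tau_1\cos\phi_n+\tau_2\sin\phi_n),\qquad H_{n,n\pm1}=t(\mathbf k)\tau_3, \tag{2}
$$

where

$$
\xi_n=\xi(\mathbf k)-\mu_n,\qquad \Delta_n=\Delta_M\cos[2(\theta-\alpha_n)].
$$

The functions $\xi$ and $t$ are real, even and smooth, $\xi$ increases along each ray, and $t\ne0$ almost everywhere. Pairing acts in an annulus $|\xi|\le E_c$, with $E_c>2\max|t|+\max|\mu_n|$. We assume $|\alpha_n|\le\alpha_{\max}<\pi/8$, which includes the value $\alpha_0\simeq10^\circ$ of [1].

For $\phi_n=0$, in a basis where $\tau_2$ is diagonal,

$$
H=\begin{pmatrix}0&A\\A^\dagger&0\end{pmatrix},\qquad A_{nn}=a_n\equiv\xi_n+i\Delta_n,\qquad A_{n,n\pm1}=t. \tag{3}
$$

Thus $H$ is the hermitization [12] of a complex symmetric matrix. The quasiparticle energies are the singular values of $A$, and the nodes are the zeros of $\det A(\mathbf k)$. We call a node *simple* if $t\neq0$ there and the map $\mathbf k\mapsto\det A$ has nonzero Jacobian.

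For a unit vector $u$ one has $\|Au\|\ge|u^\dagger Au|$, so there is a gap whenever $\mathrm{Re}\,A$ or $\mathrm{Im}\,A$ is definite. The nodes therefore lie inside the four *nodal sectors* $|\theta-\pi/4|\le\pi/8$ (mod $\pi/2$), and the gap elsewhere is uniform. On the boundary of a sector, $A$ can be deformed linearly into $(\xi+i\Delta_M\cos2\theta)\mathbb 1$ without closing the gap. For $N$ layers $\det A$ thus winds $\pm N$ times around the sector. If its nodes are simple, the sector contains at least $N$ of them.

The free energy per unit area is

$$
F=-T\sum_\omega\int\frac{d^2k}{(2\pi)^2}\ln|\det(i\omega-H)|,
$$

where $\omega$ runs over the odd multiples of $\pi T$. We expand it in the phases. Let $G=(i\omega-H)^{-1}$ at $\phi_n=0$, and write $|G_{mn}|^2=\frac12\mathrm{tr}\,G_{mn}G_{mn}^\dagger$.

One has $\tau_2G(i\omega)\tau_2=-G(-i\omega)=-G^\dagger$, so the linear term vanishes. For $m<n$, the integrand of the $\phi_m\phi_n$ term is

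$$
\Delta_m\Delta_n\,\mathrm{tr}(\tau_2G_{mn}\tau_2G_{nm})=-2\Delta_m\Delta_n|G_{mn}|^2.
$$

Invariance under a common shift of the phases fixes the diagonal terms. Hence

$$
F^{(2)}=\frac12\sum_{m<n}J_{mn}(\phi_m-\phi_n)^2,\qquad
J_{mn}=2T\sum_\omega\int\frac{d^2k}{(2\pi)^2}\,\Delta_m\Delta_n|G_{mn}|^2. \tag{4}
$$

This is the superconducting analogue of the exchange formula of [13]. It is exact in $t$.

The Green function follows from a recursion. In the basis (3) the diagonal block of $i\omega-H$ is $\Gamma(a_n,\omega)$, where

$$
\Gamma(w,y)=\begin{pmatrix}iy&-w\\-\bar w&iy\end{pmatrix}
$$

is $(|w|^2+y^2)^{1/2}$ times a unitary matrix. Take $\omega>0$. Eliminating the layers above $n$ changes this block into $\Gamma(X_n)$, with

$$
X_n=(a_n+\sigma_n,\ \omega+y_n),\qquad
(\sigma_{n-1},y_{n-1})=\frac{t^2}{|X_n|^2}\left(-\overline{(a_n+\sigma_n)},\ \omega+y_n\right). \tag{5}
$$

Choose a reference layer, labelled 0. Set $r_0=1$ and $r_n=\prod_{j=1}^n|t|/|X_j|$ for $n>0$, so that $y_0=\omega\sum_{n>0}r_n^2$. The layers below 0 define in the same way $\sigma_0'$, $y_0'$ and $r_n$ for $n<0$. With

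$$
\sigma=\sigma_0+\sigma_0',\qquad \Lambda=\sum_nr_n^2,\qquad Y=\omega+y_0+y_0'=\omega\Lambda,
$$

none of which depends on $a_0$, one gets

$$
|G_{0n}|^2=\frac{r_n^2}{|a_0+\sigma|^2+Y^2}=t^{2|n|}\,\frac{|\det(i\omega-H')|}{|\det(i\omega-H)|}. \tag{6}
$$

The last form is for a finite stack, and $H'$ is $H$ with the layers from $0$ to $n$ deleted.

### 2.2 Second order in the hopping

The regime considered in [1] is that of nearly decoupled layers, where $t\to0$ is taken first. Only adjacent layers are then coupled, with

$$
|G_{01}|^2=\frac{t^2}{(\omega^2+|a_0|^2)(\omega^2+|a_1|^2)}.
$$

In this subsection we take $t$ constant and linearize around the four nodes. Then $d^2k=d^2a_0/v_Fv_\Delta$, and the mismatch $a_1-a_0=se^{i\chi}$ is constant near each node. A pure rotation of the nodal lines has $\chi=\pi/2$.

We combine the denominators with a Feynman parameter $x$ and set $M=|s|\sqrt{x(1-x)}$. Up to a term independent of $\omega$,

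$$
\int d^2a_0\,\frac{\Delta_0\Delta_1}{(\omega^2+|a_0|^2)(\omega^2+|a_1|^2)}
=-\pi\int_0^1dx\left[\frac12\ln(\omega^2+M^2)+\frac{M^2\sin^2\chi}{\omega^2+M^2}\right].
$$

Denote by $\delta_T$ the operation $T\sum_\omega-\int d\omega/2\pi$ and by $f$ the Fermi function. Then

$$
\delta_T\ln(\omega^2+M^2)=2T\ln(1+e^{-M/T}),\qquad \delta_T\frac1{\omega^2+M^2}=-\frac{f(M)}M, \tag{7}
$$

which gives

$$
J_{01}(T)-J_{01}(0)=-\frac{2t^2}{\pi v_Fv_\Delta}\int_0^1dx\left[T\ln(1+e^{-M/T})-Mf(M)\sin^2\chi\right]. \tag{8}
$$

For $s=0$ this is the usual decrease $-(2\ln2/\pi)\,t^2T/v_Fv_\Delta$. For fixed $s\ne0$ it is $O(T^3)$. The two-valued model $\alpha_n=\pm\alpha_0$ therefore has no $T^2$ term at this order.

Now let $s$ be real, with a bounded density $\mathcal P$ continuous at 0, at fixed $\chi$. Both $T\ln(1+e^{-M/T})$ and $Mf(M)$ integrate to $\pi^2T^2/12$ over $M>0$, and $\int_0^1dx/\sqrt{x(1-x)}=\pi$. Dominated convergence gives

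$$
\langle J_{01}(T)-J_{01}(0)\rangle=-\frac{\pi^2t^2\,\mathcal P(0)\cos^2\chi}{3v_Fv_\Delta}\,T^2+o(T^2). \tag{9}
$$

The quadratic term thus requires a displacement of the nodes normal to the Fermi line, as is also found for incoherent hopping [4,5]. It cancels for a pure rotation.

### 2.3 Films

We return to the full model, for $N$ layers with simple nodes $\mathbf k_\nu$. Since $A$ is tridiagonal and $t\neq0$, its kernel at $\mathbf k_\nu$ is spanned by one unit vector $u$. A single energy $E(\mathbf k)$ vanishes there, with principal velocities $v_1$ and $v_2$. We define

$$
q_n=\Delta_n|u_n|^2,\qquad\text{so that}\qquad\sum_nq_n=\mathrm{Im}\,u^\dagger Au=0. \tag{10}
$$

By (6), $|G_{mn}|^2$ is a rational function of $\omega^2$. Near $\mathbf k_\nu$ it has one small pole, $W(\mathbf k)/(\omega^2+E^2)$, with $W$ smooth. The zero modes of $H$ are $(\bar u,0)$ and $(0,u)$, so $W(\mathbf k_\nu)=|u_m|^2|u_n|^2$. The other poles give exponentially small thermal corrections.

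We apply (7) and choose local coordinates $\mathbf x$ in which $E^2=|\mathbf x|^2$. The part of $W\,d^2k/d^2x$ that is linear in $\mathbf x$ integrates to zero, and

$$
J_{mn}(T)-J_{mn}(0)=-\frac{\ln2}{\pi}\,T\sum_\nu\frac{q_m^\nu q_n^\nu}{(v_1v_2)_\nu}+O(T^3).
$$

Because of (10), $\sum_{m<n}q_mq_n(\phi_m-\phi_n)^2=-(\sum_nq_n\phi_n)^2$. Therefore

$$
F^{(2)}(T)-F^{(2)}(0)=\frac{\ln2}{2\pi}\,T\sum_\nu\frac{\left(\sum_nq_n^\nu\phi_n\right)^2}{(v_1v_2)_\nu}+O(T^3). \tag{11}
$$

The linear term is nonnegative for every such film and every phase profile. If the $T=0$ state is strictly stable, the sign persists when the inner phases relax, since to first order (11) is evaluated on the $T=0$ minimizer.

As a check, take two linearized layers with $a_1-a_2=2i\delta$. Each of the eight nodes has

$$
v_1v_2=v_Fv_\Delta\frac{|t^2-\delta^2|}{\max(t^2,\delta^2)},\qquad q_1^2=\frac14\min\left(\delta^2,\frac{t^4}{\delta^2}\right),
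$$

so that

$$
J_{12}(T)-J_{12}(0)\simeq\frac{2\ln2}{\pi v_Fv_\Delta}\,\frac{t^2\min(t^2,\delta^2)}{|t^2-\delta^2|}\,T. \tag{12}
$$

This is the growth found in [7]. It is singular at the magic angle $|\delta|=|t|$ of [6].

The remainder in (11) is not uniform in $N$. An ordered film has $q_n=0$ for every $N$, whereas the ordered crystal with constant $t$ has a negative linear term. The infinite stack needs a separate argument.

## 3. The infinite crystal

We write $\alpha_n=\bar\alpha_n+\eta_n$, still with $|\alpha_n|\le\alpha_{\max}$, and make two assumptions.

1. The sequence $\bar\alpha_n$ is stationary. It may be the Ising chain $\pm\alpha_0$ of [1] with any correlation length, a continuous variable, or a constant.
2. The pairs $(\eta_n,\mu_n)$ are independent of each other and of $\bar\alpha$. They have a common Lipschitz density with compact support, which may be arbitrarily small.

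In a nodal sector $\partial\Delta_n/\partial\alpha_n$ stays away from zero. For fixed $\mathbf k$ and $\bar\alpha$, the $a_n$ are therefore independent complex variables. Their densities $p_n$ are uniformly bounded, uniformly Lipschitz and supported in a fixed disc.

The London kernel is the response to a uniform vector potential at fixed OP, as in [3–5]. This amounts to taking $\phi_n\propto n$ in (4), so $\lambda_c^{-2}=16\pi e^2d\,\rho_c/\hbar^2c^2$ with

$$
\rho_c(T)=2T\sum_\omega\int\frac{d^2k}{(2\pi)^2}K(\omega),\qquad
K(\omega)=\sum_{n\ge1}n^2\left\langle\Delta_0\Delta_n|G_{0n}|^2\right\rangle. \tag{13}
$$

Here $G$ is the Green function of the infinite stack, so the thermodynamic limit is taken first.

The free energy is even in the phases, so (13) applies to Gibbs weights as well as to frozen ones. As in [1], we compute the quasiparticle contribution, which means that $\rho_c(T)$ and $\rho_c(0)$ refer to the same weights. The constants $C$ and $\gamma>0$ below do not depend on $\mathbf k$, on the law of $\bar\alpha$, or on the number of layers.

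### 3.1 Couplings at low frequency

Outside the nodal sectors there is a uniform gap. At a fixed distance from the spectrum, the resolvent of a bounded finite-range operator decays exponentially [14]. So $K$ is analytic in a strip around the real $\omega$ axis, and its thermal correction is exponentially small. From now on $\mathbf k$ lies in a nodal sector and $t(\mathbf k)\ne0$.

We show in the Appendix that $\sigma$, $r_n$ and $\Lambda$ have finite limits as $\omega\to0$. For a function $\Phi$ of these limits and of the $a_n$, define

$$
\langle\Phi\rangle_*=\langle\delta^2(a_0+\sigma)\,\Phi\rangle=\left\langle p_0(-\sigma)\,\Phi|_{a_0=-\sigma}\right\rangle. \tag{14}
$$

This is a positive, unnormalized average over the configurations that have a node at $\mathbf k$.

Integrating (6) over $a_0$ produces a logarithm of $Y=\omega\Lambda$. The precise statement, proved in parts (a) to (c) of the Appendix, is that for $0<\omega\le1$ and $n\ne0$

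$$
\left\langle\Delta_0\Delta_n|G_{0n}|^2\right\rangle=2\pi\langle\Delta_0\Delta_nr_n^2\rangle_*\ln\frac1\omega+c_n+O\!\left(L\min(\omega^{1/64},e^{-\gamma|n|})\right). \tag{15}
$$

Here $L=\ln(2+1/\omega)$. Both $c_n$ and the coefficient of the logarithm are independent of $\omega$ and are $O(e^{-\gamma|n|})$. The same expansion holds for all $n$ with $\Delta_0\Delta_n$ replaced by 1, and it holds in any film. Summing over $n$,

$$
K(\omega)=-\kappa\ln\frac1\omega+\text{const}+O(\omega^{1/65}),\qquad
\kappa=-2\pi\sum_{n\ge1}n^2\langle\Delta_0\Delta_nr_n^2\rangle_*. \tag{16}
$$

### 3.2 Sign of the logarithm and density of states

We first write $\kappa$ as the average of a square. Consider a film at fixed $\mathbf k$ and $\bar\alpha$. On the hypersurface $\det A=0$, the adjugate of $A$ is symmetric and of rank one. It equals $z\,uu^T$, with $z\ne0$ and $u$ the unit null vector. Define the positive measure

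$$
d\mathcal M=|z|^2\,\delta^2(\det A)\prod_np_n(a_n)\,d^2a_n.
$$

The determinant is affine in $a_m$, with slope $zu_m^2$. The set $u_m=0$ has measure zero in the hypersurface. If layer $m$ is taken as the reference, we therefore have

$$
\langle\Phi\rangle_{*,m}=\int d\mathcal M\,|u_m|^4\,\Phi,\qquad r_n=\left|\frac{u_n}{u_m}\right|,\qquad\Lambda=|u_m|^{-2}.
$$

The measure is the same for all $m$. Let $D=\sum_nnq_n$, which by (10) does not depend on the origin of $n$. Using (10) and then $\sum_m|u_m|^2=1$,

$$
\begin{aligned}
-\sum_{m<n}(n-m)^2\langle\Delta_m\Delta_nr_n^2\rangle_{*,m}
&=-\int d\mathcal M\sum_{m<n}(n-m)^2q_mq_n\\
&=\int d\mathcal M\,D^2=\sum_m\langle\Lambda D^2\rangle_{*,m}.
\end{aligned}
$$

We average over $\bar\alpha$, divide by $N$ and let $N\to\infty$. The limit is justified by stationarity and by part (b) of the Appendix. It gives

$$
\kappa=2\pi\langle\Lambda D^2\rangle_*\ge0,\qquad D=\frac1\Lambda\sum_nn\Delta_nr_n^2. \tag{17}
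$$

Next we show that the average (14) does not vanish for almost all $\mathbf k$. In a film,

$$
\sum_{m,n}|G_{mn}|^2=\sum_j\frac1{\omega^2+E_j^2}.
$$

Near a node the lowest energy is at most $v|\mathbf k-\mathbf k_\nu|$, where $v$ is a bound on $\|\nabla_{\mathbf k}A\|$ independent of $N$. As $\omega\to0$, each simple node thus contributes at least $(2\pi/v^2)\ln(1/\omega)$ to the $\mathbf k$ integral, to leading order. A node with vanishing Jacobian contributes more than any multiple of the logarithm.

Nodes with $t=0$ occur with probability zero. They require $a_n=0$ for some $n$, which confines $(\alpha_n,\mu_n)$ to a smooth image of a null set.

The winding argument of section 2.1 gives at least $4N$ nodes when all are simple. We apply Fatou's lemma and (15) with weight 1, and then let $N\to\infty$. The result is

$$
\int d^2k\,\langle\Lambda\rangle_*\ge\frac4{v^2}. \tag{18}
$$

In terms of the mean DOS $\mathcal N(E)$ of the crystal, this says that $\int dE\,\mathcal N(E)/(E^2+\omega^2)$ diverges logarithmically. A DOS of order $E^2$ is therefore excluded.

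Finally, $D\ne0$ almost surely. Fix all the layers except layer 1. By (5),

$$
\Lambda D=\frac{t^2(\mathrm{Im}\,a_1+C_1)}{|a_1+\sigma_1|^2}+C_2,
$$

where $C_1$, $C_2$ and $\sigma_1$ do not depend on $a_1$. The zeros of this expression lie on a circle or a line, which has probability zero. Together with (18), this proves

$$
\int d^2k\,\kappa>0. \tag{19}
$$

### 3.3 Penetration depth in the c-direction

By (7), $\delta_T\ln(1/|\omega|)=-T\ln2$. Part (d) of the Appendix bounds the contribution of the remainder in (16) and gives

$$
\delta_TK=\kappa\,T\ln2+O(T^{1+b}),\qquad b=\tfrac1{200},
$$

uniformly in $\mathbf k$. We have not optimized $b$. Inserting this into (13) and using (17) and (19), we obtain the result (1):

$$
\boxed{\ \rho_c(T)-\rho_c(0)=\beta T+O(T^{1+b}),\qquad
\beta=\frac{\ln2}{\pi}\int d^2k\left\langle\frac{\left(\sum_nn\Delta_nr_n^2\right)^2}{\sum_nr_n^2}\right\rangle_*>0.\ } \tag{20}
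$$

The penetration depth therefore *decreases* linearly on warming from $T=0$. Since $t$ only has to be nonzero almost everywhere, this holds for the hopping of [3] as well as for constant $t$. At the lowest temperatures, (20) replaces both the $T^5$ and the linear decrease of the ordered crystal, however small the fluctuations are.

The sign has a simple origin. In the ordered crystal a nodal quasiparticle propagates along $c$. A phase gradient gives it a Doppler shift, which lowers the thermal free energy. In the fluctuating stack the quasiparticle is localized along $c$. As in the bilayer [6], the gradient then opens a gap $|\sum_nq_n\phi_n|$ at its node, which raises the thermal free energy.

For weak hopping at fixed distribution of the fluctuations, part (e) of the Appendix gives

$$
\beta=2\ln2\int d^2k\;t^4\left[\langle p_0(0)p_1(0)\rangle\ln\frac{\Delta_M}{|t|}+O(1)\right], \tag{21}
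$$

where the remaining average is over $\bar\alpha$. For constant $t$ and linearized nodes the leading term is

$$
\beta\simeq\frac{8\ln2}{v_Fv_\Delta}\,\mathcal P_2(0)\,t^4\ln\frac{\Delta_M}{|t|},
$$

where $\mathcal P_2$ is the density of the complex mismatch $a_1-a_0$. The slope starts at order $t^4\ln(1/t)$, so no calculation at order $t^2$ can detect it.

The argument also covers unequal phase drops, such as a larger drop at each Ising wall. Suppose that the $\phi_{n+1}-\phi_n$ are bounded, nonzero and stationary, and depend only on $\bar\alpha$. Every step leading to (20) then holds with $n$ replaced by $\phi_n-\phi_0$ in the weights.

## 4. Conclusion

We have computed the c-axis response of d-wave layers with fluctuating nodal orientation to all orders in the hopping. The quadratic law proposed in [1] appears at order $t^2$, with the coefficient (9), only if the nodes also move off the Fermi line. At fixed hopping and low temperature, the stiffness of the infinite crystal grows linearly, with the slope (20).

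These are statements about the BCS response at fixed OP, with in-plane momentum conserved. Scattering within the layers and the drift of the statistical weights with $T$ are not included. We have not estimated the temperature below which the linear term dominates. For films the sign also holds after the phases relax. For the crystal we have proved it for the phase profiles described in section 3.3.

The infinite crystal with exactly $\mu_n=0$ remains open beyond order $t^2$, although its films are covered by (11). The singularity of (12) is not integrable over a purely angular mismatch, so that case may have a different asymptotic form.

## Appendix

We fix $\bar\alpha$ and $\mathbf k$ in a nodal sector, with $t\neq0$, and measure energies in units of $\Delta_M$. The stack is any interval of layers, finite or not. The constants $C$ and $\gamma$ may change from line to line, and they stay uniform as $t\to0$.

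**(a) Localization.** Let $B_n=r_n^2/(1+|\sigma|^2+Y^2)$. We show that for all $\omega>0$

$$
\langle B_n^2\rangle\le C,\qquad\langle B_n\rangle+\langle B_n^{3/2}\rangle\le Ce^{-\gamma|n|}. \tag{A1}
$$

The bound on $B_n^{3/2}$ follows from the other two by the Cauchy-Schwarz inequality. By symmetry we may take $n>0$.

The first step is a comparison with zero frequency. Define

$$
\Omega_j=\begin{pmatrix}|\sigma_j|^2+y_j^2&\sigma_j\\\bar\sigma_j&1\end{pmatrix},\qquad
M_j=\begin{pmatrix}0&-t\\1/t&a_j/t\end{pmatrix}.
$$

Direct multiplication shows that (5) is equivalent to

$$
\frac{|X_j|^2}{t^2}\,\Omega_{j-1}=M_j\left[\Omega_j+\begin{pmatrix}2\omega y_j+\omega^2&0\\0&0\end{pmatrix}\right]M_j^\dagger.
$$

The added matrix is nonnegative. Hence $r_n^{-2}\Omega_0\ge VV^\dagger$, with $V=M_1\cdots M_n(\sigma_n,1)^T$.

Set $\zeta=\sigma_0'$. We multiply this inequality by $\left(\begin{smallmatrix}1&\zeta\\0&1\end{smallmatrix}\right)$ on the left and by its adjoint on the right, and take the trace. Since $Y\ge y_0$,

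$$
B_n\le\hat r_n^2\,h_\zeta(\hat\sigma_0),\qquad h_\zeta(w)=\frac1{1+|w+\zeta|^2}. \tag{A2}
$$

The hats refer to the recursion $\hat\sigma_{j-1}=-t^2/(a_j+\hat\sigma_j)$, started from $\hat\sigma_n=\sigma_n$. Both $\zeta$ and $\sigma_n$ are independent of $a_1,\dots,a_n$, and we hold them fixed.

The Möbius map $a_n\mapsto\hat\sigma_0$ has area Jacobian $\hat r_n^4$. Averaging the square of (A2) over $a_n$ gives

$$
\langle B_n^2\rangle\le\max p_n\int h_\zeta^2\,d^2w=\pi\max p_n.
$$

For the first moment we follow [10] and introduce two operators on $L^2(\mathbb C)$:

$$
(Uh)(w)=\frac{t^2}{|w|^2}\,h\!\left(-\frac{t^2}w\right),\qquad(P_jh)(w)=\int p_j(a)\,h(w+a)\,d^2a.
$$

The operator $U$ is unitary and $\|P_j\|\le1$. The average of (A2) is

$$
(P_nU\cdots P_1Uh_\zeta)(\sigma_n)\le\|p_n\|_2\,\|P_{n-1}U\cdots P_1Uh_\zeta\|_2. \tag{A3}
$$

As $\|h_\zeta\|_2=\sqrt\pi$, it suffices to show that $\|P_jUP_{j-1}\|$ is uniformly less than 1.

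Fix $\epsilon=1/(4+4t_{\max})$, where $t_{\max}=\max|t|$. There is a uniform $\delta\in(0,1)$ such that the Fourier transform of $p_j$ obeys $|\hat p_j(\mathbf Q)|\le1-\delta$ for $|\mathbf Q|\ge\epsilon$. Indeed,

$$
1-|\hat p_j(\mathbf Q)|=\int p_j(a)\left[1-\cos(\mathbf Q\cdot a-\text{const})\right]d^2a.
$$

For small $\delta$, the part of the supporting disc where the bracket is below $2\delta$ has area less than $1/(2\max p_j)$, so the integral is at least $\delta$.

Suppose that unit vectors $h$ and $h'$ satisfy $|(P_j^\dagger h',UP_{j-1}h)|^2>1-\delta\epsilon^2$. Then $P_j^\dagger h'$ and $P_{j-1}h$ both have squared norm above $1-\delta\epsilon^2$. So the components of $h$ and $h'$ with $|\mathbf Q|\ge\epsilon$ have norm below $\epsilon$, and the same is true of $P_j^\dagger h'$ and $P_{j-1}h$. Their components with $|\mathbf Q|<\epsilon$ are bounded pointwise by $\epsilon/(2\sqrt\pi)$.

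Each of these two functions thus has norm at most $\epsilon(1+t_{\max})=1/4$ in the disc $|w|\le|t|$. Since $U$ exchanges this disc with its exterior, the scalar product is at most $1/2$. This contradiction proves (A1).

**(b) The limit of zero frequency.** The average of $|G_{00}|$ over $a_0$ is at most $C(1+|\sigma|^2+Y^2)^{-1/2}$. By (A1), in any interval of layers,

$$
\langle|G_{mn}|\rangle\le Ce^{-\gamma|m-n|}.
$$

We apply this to the Green function $g$ of the layers $n\ge1$. One has $r_n=|t||g_{1n}|$, and up to sign and conjugation $\sigma_0$ is an entry of $t^2g_{11}$. The resolvent identity gives

$$
\begin{aligned}
\left\langle|g_{1n}(\omega)-g_{1n}(\omega')|^{1/2}\right\rangle
&\le|\omega-\omega'|^{1/2}\sum_m\big(\langle|g_{1m}(\omega)|\rangle\langle|g_{mn}(\omega')|\rangle\big)^{1/2}\\
&\le C|\omega-\omega'|^{1/2}e^{-\gamma n}.
\end{aligned} \tag{A4}
$$

The same holds for the layers below 0. Hence $\sigma$ and the $r_n$ converge in probability as $\omega\to0$. With

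$$
\mathcal E=|\sigma(\omega)-\sigma(0)|+\sum_n|r_n(\omega)-r_n(0)|,
$$

we have

$$
\langle\mathcal E^{1/2}\rangle\le C\omega^{1/2},\qquad\langle\Lambda(0)^{1/2}\rangle\le\sum_n\langle r_n(0)\rangle\le C. \tag{A5}
$$

The limits obey (5) with $\omega=y_n=0$. By Fatou's lemma they also obey (A1).

At fixed $\omega>0$, the variables of a film converge to those of the crystal when both surfaces recede. Since (A4) is uniform in the interval, the zero-frequency variables converge in probability as well. The tails in $n$ are uniformly small, because $\langle r_n\rangle\le Ce^{-\gamma|n|}$.

The quantities averaged in section 3.2, including the factor $p_0(-\sigma)$, are at most $C\sum_n(1+n^2)B_n$. By (A1) this sum is bounded in $L^{3/2}$. Their averages are therefore uniformly bounded and converge to those of the crystal.

**(c) The logarithm.** Let $\psi(a)=p_0(a)\,\mathrm{Im}\,a$. The average of $\Delta_0\Delta_n|G_{0n}|^2$ over $a_0$ is

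$$
Z_n=\Delta_nr_n^2\,\Psi(\sigma,Y),\qquad\Psi(\sigma,Y)=\int\frac{\psi(a)\,d^2a}{|a+\sigma|^2+Y^2}.
$$

Since $Y\ge\omega$, we have $|Z_n|\le CLB_n$. Subtracting $\psi(-\sigma)$ on the unit disc around $-\sigma$ gives, for $Y\le4$,

$$
\Psi=2\pi\psi(-\sigma)\ln\frac1Y+\Psi_0(\sigma)+O(Y),\qquad
\Psi_0(\sigma)=\int\frac{\psi(w-\sigma)-\psi(-\sigma)\mathbb 1_{|w|<1}}{|w|^2}\,d^2w.
$$

The function $\psi$ is Lipschitz with compact support. It follows that $\Psi_0$ is Hölder continuous with exponent $1/2$ and that $|\Psi_0|\le C/(1+|\sigma|^2)$.

We compare $Z_n$ with the following expression, built from the zero-frequency variables:

$$
Z_n^0=\Delta_nr_n^2\left[2\pi\psi(-\sigma)\ln\frac1{\omega\Lambda}+\Psi_0(\sigma)\right],\qquad|Z_n^0|\le CB_n(0)\,[L+\ln\Lambda(0)].
$$

Its average gives the first two terms of (15). By (A5) all moments of $\ln\Lambda(0)$ are bounded. Then (A1) and Hölder's inequality give $\langle|Z_n|+|Z_n^0|\rangle\le CLe^{-\gamma|n|}$, and they give the stated decay of the two coefficients.

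Consider the event on which $\mathcal E\le\omega^{1/2}$ and $\Lambda(0)\le\omega^{-1/8}$. On it,

$$
Y\le4\omega^{7/8},\qquad r_n^2\le4\omega^{-1/8},\qquad
\left|\ln\frac{\Lambda(\omega)}{\Lambda(0)}\right|\le2\omega^{1/2},\qquad|r_n^2(\omega)-r_n^2(0)|\le3\omega^{7/16},
$$

so that $|Z_n-Z_n^0|\le C\omega^{1/8}$.

By (A5) the complement has probability at most $C\omega^{1/16}$. Hölder's inequality with exponents $(4,2,4)$, applied to its indicator, to $B_n$ and to the logarithms, bounds its contribution by $CL\omega^{1/64}$. This proves (15). For weight 1 the proof is the same, with $\psi=p_0$ and without the factor $\Delta_n$.

**(d) The sum over frequencies.** In (6), $H'$ is obtained from $H$ by deleting $2(n+1)$ rows and columns. By interlacing, their eigenvalue counting functions differ by at most $2(n+1)$.

Up to a constant, $\ln|G_{0n}|^2$ is the difference between the sums of $\frac12\ln(\omega^2+E^2)$ over the two spectra. For $j\ge1$, the total variation in $E$ of $\partial_\omega^j\ln(\omega^2+E^2)$ is a constant times $\omega^{-j}$. Integration by parts in $E$ gives $\big|\partial_\omega^j\ln|G_{0n}|^2\big|\le Cn\,\omega^{-j}$, and hence

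$$
\left|\partial_\omega^j|G_{0n}|^2\right|\le C(n/\omega)^j\,|G_{0n}|^2,\qquad j\le3.
$$

This bound passes to the infinite stack. Since $\langle|G_{0n}|^2\rangle\le CL\langle B_n\rangle$ for all $\omega>0$, we get $|K^{(j)}(\omega)|\le CL\,\omega^{-j}$.

Set $R=K+\frac\kappa2\ln(1+\omega^{-2})$. By (16), $R(\omega)-R(0)=O(\omega^{1/65})$. On the interval $[\omega/2,\omega]$, Taylor's formula gives for $0<\epsilon\le1$

$$
\omega^2\sup|R''|\le C\left(\epsilon^{-2}\sup|R-R(0)|+\epsilon\,\omega^3\sup|R'''|\right).
$$

Choosing $\epsilon=\omega^{1/195}$, we find $|R''|\le C\omega^{b-2}$ for $\omega\le1$, with $b=1/200$. For $\omega\ge1$ one has $|R''|\le C\omega^{-2}$.

The frequency sum is a midpoint rule with cells of width $2\pi T$. The two cells adjacent to $\omega=0$ give an error $O(T^{1+1/65})$. Each other cell gives at most $CT^3\sup|R''|$, and these errors add up to $O(T^{1+b})$. Thus $\delta_TR=O(T^{1+b})$. By (7),

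$$
\delta_TK=\delta_TR+\kappa T\left[\ln2-\ln(1+e^{-1/T})\right],
$$

which is the estimate used in section 3.3.

**(e) Weak hopping.** Let $|t|\le1/2$, $\ell=\ln(1/|t|)$ and $\omega=0$. Writing $S=1+|\zeta|^2$,

$$
(Uh_\zeta)(w)=\frac{t^2}{S\,|w-t^2\bar\zeta/S|^2+t^4/S}.
$$

It follows that $P_jUh_\zeta\le Ct^2\ell\,h_0$ pointwise. Iterating this on the left side of (A3) gives

$$
\langle r_n^2\rangle_*\le C\,(Ct^2\ell)^{|n|}. \tag{A6}
$$

By (5), $r_j^2\,\mathrm{Im}\,\sigma_j=\sum_{n>j}\Delta_nr_n^2$. Hence

$$
\sum_{n>0}n\Delta_nr_n^2=\sum_{j\ge0}r_j^2\,\mathrm{Im}\,\sigma_j,\qquad|r_j^2\sigma_j|=|t|\,r_jr_{j+1},
$$

and similarly below layer 0. In the norm $\langle(\cdot)^2/\Lambda\rangle_*^{1/2}$, the terms with $j\ge1$ add up to $O(|t|^3\ell)$, by (A6) and $r_j^2\le\Lambda$. The remaining part of $\Lambda D$ is $\mathrm{Im}\,\sigma_0-\mathrm{Im}\,\sigma_0'$.

The cross term in its square contributes $O(t^4)$, because $\sigma_0$ and $\sigma_0'$ are independent and each has mean modulus $O(t^2)$. In $(\mathrm{Im}\,\sigma_0)^2/\Lambda$ we may replace $\Lambda$ by $1+r_1^2$. The error is at most

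$$
t^2\min(1,r_1^2)\min(1,r_{-1}^2)+t^2\sum_{|n|\ge2}r_n^2,
$$

whose average (14) is $O(t^6\ell^2)$.

Finally, $w=a_1+\sigma_1$ has a bounded Lipschitz density, equal to $p_1(0)+O(t^2)$ at the origin. Replacing $p_0(-\sigma)$ by $p_0(0)$ costs $O(|t|^5)$. Therefore

$$
\left\langle\frac{(\mathrm{Im}\,\sigma_0)^2}{1+r_1^2}\right\rangle_*
=\left\langle p_0(-\sigma)\frac{t^4(\mathrm{Im}\,w)^2}{|w|^2(|w|^2+t^2)}\right\rangle
=\pi\,p_0(0)\,p_1(0)\,t^4\ell+O(t^4).
$$

After averaging over $\bar\alpha$, the layers below 0 contribute the same amount. Substitution in (20) gives (21).
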